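# One Proxy Suffices: Identifiability of Causal Models with a Latent Interference Network

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal analyses under network interference often rest on a single noisy measurement of the network. Weinstein and Nevo (2025) gave a sufficient condition for local identifiability in this setting. They obtained global identifiability only in a simplified model, after adding information such as a second proxy. We show that one proxy suffices, globally and nonparametrically, when outcomes respond to having neighbors and are either conditionally independent or have additive errors. The network law, the assignment mechanism and the range of interference are otherwise essentially unrestricted, and every dyad has its own unknown error rates. Under neighborhood interference we give necessary and sufficient conditions for independent edges and for generic network laws. For conditionally independent outcomes we determine the kernel of the observed Fisher information exactly. Finally, in the simplified model, we find the exact threshold for consistent estimation from one network, from bounded average degree to dense networks.

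## 1 Introduction

When the treatment of one unit can change the outcomes of others, causal effects are usually analyzed through a network that records who can affect whom. This network is rarely measured exactly. Weinstein and Nevo (2025), hereafter WN, treat it as a latent variable in a structural causal model and infer it jointly with the causal effects from proxy networks.

Such inference requires the structural parameters to be identifiable, and WN give two partial results. Their theorem (Appendix B.2) shows that the parameters are locally identifiable if the observed Fisher information is strictly block-diagonally dominant. They note that this is hard to check, and they regard general global identifiability as analytically out of reach. They also study a simplified linear model (Section 4.1), and conclude from a count of moment equations that one proxy does not identify it.

In this paper, we show that one proxy does identify that model, and two large nonparametric classes as well. An undirected edge leaves three traces: its proxy entry and the outcomes at its two endpoints. The difficulty is that $N$ outcomes must serve $\binom N2$ latent edges. Moreover, the three traces need not be independent given the edge once edges are dependent or affect treatment.

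Section 2 sets up the models. Section 3 gives the identifiability results, and Section 4 treats estimation from one network. Section 5 discusses what remains open. Proofs are in the appendices.

### 1.1 Related Literature

Most corrections for unknown edge error rates use repeated measurements. Chang et al. (2022) use three replicates, and Li et al. (2021) apply their estimators under interference. MacDonald and Kolaczyk (2026) use a sequence of snapshots. Zhang (2020) identifies spillovers nonparametrically from two measures with missing links. Lewbel et al. (2025) treat a linear model with two measures or one unsymmetrized measure. Hardy et al. (2019) use one measure, and prove identifiability of a parametric mixture of linear regressions. We use one symmetric measure and impose no parametric form.

The principle that three conditionally independent views identify a latent class is due to Kruskal (1977) and Allman et al. (2009), and WN also invoke it. Gu (2022) studies many binary latent variables when each observed variable has one latent parent. There, two children per latent variable are necessary, and latent dependence can replace a third. Our Theorem 2(b) is an instance of that phenomenon. Lee and Gu (2025) allow shared children, and we use a triangularity argument like theirs. Their sufficient condition needs more than twice as many observed variables as latent ones, which fails here for every $N\ge3$. Removing an unknown additive noise law through characteristic functions, as we do in Theorem 1(b), follows Gassiat and Rousseau (2016).

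### 1.2 Our Contribution

**Global identifiability.** Theorem 1 identifies the whole structural model from one proxy. Theorem 2 gives necessary and sufficient conditions under neighborhood interference, for independent edges and for almost every network law.

**An exact local criterion.** For conditionally independent outcomes, Theorem 3 replaces the dominance condition of WN by a necessary and sufficient one. It yields nonsingular information in cases where dominance fails.

**The estimation threshold.** Theorem 4 determines when the simplified model can be estimated consistently from one network. It also gives the minimax rate whenever outcome noise is not negligible.

## 2 Settings and Causal Models

### 2.1 Setup and Notations

There are $N\ge2$ units with treatments $Z\in\{0,1\}^N$ and outcomes $Y=(Y_1,\dots,Y_N)$. We condition on covariates throughout, so all quantities may depend on them. Let $\mathcal E$ be the set of dyads and $S_i$ the set of dyads containing $i$. We identify a network $a\in\{0,1\}^{\mathcal E}$ with its edge set, and write $a^e$ for $a$ with dyad $e$ flipped. The latent network is $A^*$, its proxy is $A$, and the data are $\mathcal D=(Y,Z,A)$.

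**Assumption 1 (Causal proxy).** Given $A^*$, the entries of $A$ are independent, with $\Pr(A_e=1\mid A^*=a)=\gamma_{e,a_e}$ and $0<\gamma_{e,0}<\gamma_{e,1}<1$. Also $Y\perp A\mid(A^*,Z)$.

**Assumption 2 (Assignment and positivity).** One of the following is known to hold.

- *Latent assignment:* $Z\perp A\mid A^*$, and $\psi_z(a):=\Pr(A^*=a,Z=z)>0$ for all $a,z$.
- *Proxy assignment:* $Z\perp A^*\mid A$, and $\Pr(Z=z\mid A)>0$ and $\psi_z(a):=\Pr(A^*=a)>0$ for all $a,z$.

Let $P(\cdot\mid a,z)$ be the law of $Y$ given $A^*=a$ and $Z=z$, with marginals $P_i(\cdot\mid a,z)$. The structural parameter is $\Theta=(\gamma,\psi,P)$. Under proxy assignment, $\Pr(Z\mid A)$ is directly observable and is omitted from $\Theta$.

A component of $\Theta$ is *identified* in a class of models if every member giving the same law of $\mathcal D$ has the same component. Identifying $\Theta$ determines the law of $A^*$ given $\mathcal D$, and hence the conditional law of the policy estimands of WN.

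### 2.2 Probabilistic Models

We consider three classes of models satisfying Assumptions 1 and 2.

- **Independent outcomes, $\mathcal M_{\rm ind}$.** The $Y_i$ are independent given $(A^*,Z)$, and $P_i(\cdot\mid a,z)=P_i(\cdot\mid\emptyset,z)$ whenever $i$ is isolated in $a$. Interference may have any range.
- **Neighborhood interference, $\mathcal M_{\rm nb}\subset\mathcal M_{\rm ind}$.** In addition, $P_i(\cdot\mid a,z)$ depends on $a$ only through $a\cap S_i$.
- **Additive errors, $\mathcal M_{\rm add}$.** Here $Y=f(A^*,Z)+\varepsilon\in\mathbb R^N$ with $f$ unknown. The vector $\varepsilon$ has mean zero and is independent of $(A^*,A,Z)$. Its law is unknown, with arbitrary dependence between units.

The *simplified model* of WN is the member of $\mathcal M_{\rm add}$ with independent $A_e^*\sim{\rm Ber}(\theta)$ and $Z_i\sim{\rm Ber}(p)$, where $0<\theta,p<1$, common rates $\gamma_{e,k}=\gamma_k$, independent errors, and
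$$
Y_i=\eta_1Z_i+\eta_2\sum_{j\ne i}A^*_{ij}Z_j+\varepsilon_i. \tag{1}
$$

## 3 Identifiability of Structural Parameters

Let $M_z$ be the vector of measures $M_z(a)=\psi_z(a)P(\cdot\mid a,z)$. We index $2\times2$ matrices by $\{0,1\}$.

**Lemma 1.** *Two parameters $\Theta,\Theta'$ give the same law of $\mathcal D$ if and only if $M'_z=TM_z$ for all $z$, where*
$$
T=\bigotimes_{e}T_e,\qquad
T_e=\frac1{\gamma'_{e,1}-\gamma'_{e,0}}
\begin{pmatrix}\gamma'_{e,1}-\gamma_{e,0}&\gamma'_{e,1}-\gamma_{e,1}\\ \gamma_{e,0}-\gamma'_{e,0}&\gamma_{e,1}-\gamma'_{e,0}\end{pmatrix}.
$$
*In that case each $T_e$ is invertible with positive diagonal. It is the identity if $\gamma'_e=\gamma_e$, and otherwise it has a row with two nonzero entries.*

It therefore suffices to identify $\gamma$. This requires some restriction on the outcomes. For small $\delta>0$, take
$$
T_e=\begin{pmatrix}1-\delta&0\\ \delta&1\end{pmatrix},\qquad
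\gamma'_{e,0}=\frac{\gamma_{e,0}-\delta\gamma_{e,1}}{1-\delta},\qquad \gamma'_{e,1}=\gamma_{e,1}, \tag{2}
$$
and leave the other dyads unchanged. If $P$ is unrestricted, then $M'_z=TM_z$ is always a second admissible model.

### 3.1 Global Identifiability

A *star centered at $i$* is a network $a\subseteq S_i$. The hypotheses below concern only the true parameter. Its competitors range over the whole class.

**Theorem 1 (Global Identifiability).**

*(a) Let $\Theta\in\mathcal M_{\rm ind}$. Suppose that for each $i$ there is a $z$ such that $P_k(\cdot\mid a,z)\ne P_k(\cdot\mid\emptyset,z)$ for every star $a$ centered at $i$ and every unit $k$ of degree one in $a$. Then $\Theta$ is identified in $\mathcal M_{\rm ind}$.*

*(b) Let $\Theta\in\mathcal M_{\rm add}$. Suppose that for each $e$ there are $a,z$ such that $f(\cdot,z)$ takes each of the values $f(a,z)$ and $f(a^e,z)$ at only one network. Then $\Theta$ is identified in $\mathcal M_{\rm add}$.*

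Both hypotheses follow from one simple condition:

> **(R)** Under some assignment $z$, we have $P_i(\cdot\mid a,z)\ne P_i(\cdot\mid\emptyset,z)$ exactly when $i$ has a neighbor in $a$.

For (b), note that $\emptyset$ and $\{e\}$ are each determined by their set of non-isolated units. Condition (R) holds at $z=\mathbf 1$ if the outcome law depends on the network through the number, proportion or presence of treated neighbors, and its mean is strictly monotone in that exposure. Positively weighted exposures that reach beyond neighbors work in the same way.

Treatments can take over the role of outcomes.

**Corollary 1.** *Assume Assumption 1, $Z\perp A\mid A^*$, and $\Pr(A^*=a)>0$ for all $a$. Consider models in which the $Z_i$ are independent given $A^*$ and the treatment probability of an isolated unit does not depend on the rest of the network. Suppose each unit of degree one in a star has a different treatment probability than when isolated. Then $\gamma$ and the law of $(A^*,Z,Y)$ are identified, with no restriction on the outcomes.*

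This covers the degree-proportional assignment of WN, even with latent common causes of the network and the outcomes.

### 3.2 Necessary and Sufficient Conditions

In $\mathcal M_{\rm nb}$, say that $e$ *affects $i$ under $z$* if $P_i(\cdot\mid a,z)\ne P_i(\cdot\mid a^e,z)$ for some $a$. Call $e$ *two-sided* if it affects both of its endpoints under a common $z$.

**Theorem 2 (Exact Conditions).** *Let $\Theta\in\mathcal M_{\rm nb}$.*

*(a) Suppose the edges of $A^*$ are independent, and $Z$ is either independent of $A^*$ or proxy-assigned. Then $\gamma_e$ is identified in $\mathcal M_{\rm nb}$ if and only if $e$ is two-sided.*

*(b) Let $N\ge4$. For every $\psi$ outside a set of Lebesgue measure zero, $\gamma_e$ is identified in $\mathcal M_{\rm nb}$ if and only if $e$ affects some endpoint under some $z$.*

*In both cases, $\Theta$ is identified if and only if the condition holds for every $e$. If it fails, $\Theta$ is not even locally identified.*

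Theorem 2 also covers threshold exposures, for which (R) can fail. Part (a) shows that one proxy is not enough if edges matter only by carrying effects from treated units to untreated ones.

One might hope that two-sidedness characterizes identifiability for every $\psi$. Part (b) shows that it is not necessary. The next example shows that it is not sufficient.

**Example 1 (Two-sided but not identified).** Take $N=3$, binary outcomes and latent assignment. Label each $z$ with a dyad, using all three labels. Suppose $z$ has label $e=\{i,j\}$, and let $k$ be the third unit. Define $G_z$ as $1/8$ times the following law:

- $a_e$ and $y_k$ are independent fair coins;
- $a_{ik}$ and $a_{jk}$ are noisy copies of $a_e$;
- $y_i$ and $y_j$ are noisy copies of $a_{ik}$ and $a_{jk}$, respectively.

Each copy is flipped independently with probability $1/4$. Let $F_g$ flip dyad $g$ with a small probability $\delta>0$, and put
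$$
M_z=F_{ik}F_{jk}G_z,\qquad M_z'=F_e^{-1}G_z.
$$
Both satisfy positivity. The outcome laws in $M'_z$ are those of $G_z$. In $M_z$, the pairs $(a_{ik},y_i)$ and $(a_{jk},y_j)$ are independent given $a_e$. So both models lie in $\mathcal M_{\rm nb}$.

In $M_z$ the dyad $e$ affects both endpoints, since $a_e$ is informative about the values of $a_{ik}$ and $a_{jk}$ before the last flips. Thus every dyad is two-sided. Yet $M_z=F_{12}F_{13}F_{23}M'_z$ for all $z$. Absorbing these flips into the error rates gives the same law of $\mathcal D$ with a different $\gamma$.

### 3.3 Local Identifiability

As in the theorem of WN, consider latent assignment and a differentiable finite-dimensional family whose modules have scores of mean zero and finite variance. Let $S$ be the complete-data score. The information matrices are $\mathscr I_{\rm comp}={\rm Var}(S)$ and $\mathscr I_{\rm obs}={\rm Var}(\mathbb E[S\mid\mathcal D])$ (Louis, 1982). Under the regularity conditions of Rothenberg (1971), nonsingularity of $\mathscr I_{\rm obs}$ implies local identifiability.

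Let a dot denote the derivative in a direction $\mathbf v$, and define
$$
\lambda_e(0)=\frac{-\dot\gamma_{e,1}}{\gamma_{e,1}-\gamma_{e,0}},\qquad
\lambda_e(1)=\frac{\dot\gamma_{e,0}}{\gamma_{e,1}-\gamma_{e,0}},\qquad
w_e(a,z)=\lambda_e(a_e)\psi_z(a^e).
$$
Write $\Delta_eP_i=P_i(\cdot\mid a^e,z)-P_i(\cdot\mid a,z)$.

**Theorem 3 (Kernel of the Observed Information).** *Suppose the outcomes are independent given $(A^*,Z)$. Then $\mathscr I_{\rm obs}\mathbf v=0$ if and only if, for all $a$ and $z$,*
$$
\dot\psi_z(a)+\sum_e\{w_e(a,z)-w_e(a^e,z)\}=0, \tag{3}
$$
$$
\psi_z(a)\dot P_i(\cdot\mid a,z)+\sum_ew_e(a,z)\Delta_eP_i=0\quad\text{for every } i, \tag{4}
$$
$$
\sum_ew_e(a,z)\bigotimes_{i\in I}\Delta_eP_i=0\quad\text{for every set } I \text{ of at least two units}. \tag{5}
$$
*In particular, $\ker\mathscr I_{\rm obs}=\ker\mathscr I_{\rm comp}$, whatever $\psi$ is, in each of these cases:*

*(i) $\Theta\in\mathcal M_{\rm nb}$ and every dyad is two-sided;*

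*(ii) $\Theta\in\mathcal M_{\rm ind}$, and for each $e$ there is a $z$ under which adding $e$ to the empty network changes the outcome laws of both endpoints.*

In these cases, hiding the network creates no singular direction, however weak the proxy is.

### 3.4 The Simplified Model

**Corollary 2.** *For every $N\ge2$, model (1) with one proxy is globally identified if and only if $\eta_2\ne0$. With i.i.d. Gaussian errors, $\mathscr I_{\rm obs}$ is nonsingular if and only if $\eta_2\ne0$. With the other parameters fixed, the dominance condition of WN fails for all sufficiently small $|\eta_2|$.*

The three moment equations of WN are indeed too few, but a fourth is available. Put $q=\Pr(A_e=1)$ and $R_i=Y_i-\mathbb E[Y_i\mid Z]$. For treated $i\ne j$, the residuals $R_i,R_j$ share only the variable $A^*_{ij}$. Hence
$$
\begin{aligned}
c_2&:=\mathbb E[(A_{ij}-q)R_i\mid Z]=\eta_2(\gamma_1-\gamma_0)\theta(1-\theta),\\
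c_3&:=\mathbb E[(A_{ij}-q)R_iR_j\mid Z]=\eta_2(1-2\theta)\,c_2 .
\end{aligned}
$$
The second line is the classical third moment of a two-class latent structure (Lazarsfeld and Henry, 1968). The product $\nu:=\eta_2\theta$ equals $\mathbb E[Y_i\mid Z_i=0]/\{(N-1)p\}$. Therefore, when $\eta_2\neq 0$,
$$
\eta_2=c_3/c_2+2\nu,\qquad \theta=\nu/\eta_2. \tag{6}
$$

## 4 Estimation from a Single Network

Identifiability concerns the law of $\mathcal D$, but researchers usually see one draw from it. We now let $N\to\infty$ in model (1). Let $\rho\in[1/N,1/2]$, $t>0$ and $\sigma>0$ depend arbitrarily on $N$. Let $\mathcal P_N$ be the set of models with
$$
\tfrac14\le p\le\tfrac34,\quad \tfrac\rho4\le\theta\le\rho,\quad \gamma_0\le\rho,\quad \gamma_1-\gamma_0\ge\tfrac14,\quad \tfrac t4\le|\eta_2|\le t,\quad {\rm Var}(\varepsilon_i)\le\sigma^2.
$$

Let $n$ be the number of treated units, $\bar Y$ their mean outcome, and $\bar A$ the proxy density among them. Let $\hat\nu$ be the mean untreated outcome divided by $n$. Summing over ordered pairs of distinct treated units, define
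$$
\hat V=\sum(A_{ij}-\bar A)(Y_i-\bar Y),\qquad
\hat U=\sum(A_{ij}-\bar A)(Y_i-\bar Y)(Y_j-\bar Y).
$$
Following (6), put $\hat\eta_2=\hat U/\hat V+2\hat\nu$ and $\hat\theta=\hat\nu/\hat\eta_2$. We measure relative errors, such as $|\hat\eta_2/\eta_2-1|$.

**Theorem 4 (Threshold and Minimax Rate).** *Let*
$$
r_N=\frac{\sigma^2}{t^2N\sqrt\rho}.
$$

*(a) If $r_N\to0$, both $\eta_2$ and $\theta$ can be estimated consistently, uniformly over $\mathcal P_N$. Otherwise neither can.*

*(b) Suppose $r_N\to0$ and $\sigma^2\ge\kappa t^2N\rho$ for a constant $\kappa>0$. Then $\hat\eta_2$ and $\hat\theta$ have relative error $O_P(r_N)$, uniformly over $\mathcal P_N$. Conversely, there is $c_\kappa>0$ such that every estimator of either parameter has relative error at least $c_\kappa r_N$ with probability at least $1/4$ under some model in $\mathcal P_N$ with i.i.d. Gaussian errors.*

With $t$ and $\sigma$ fixed, estimation is consistent at every density. With bounded average degree, the optimal rate is then $N^{-1/2}$. Suppose instead that the total spillover per unit stays bounded, so that $t=1/d$ with $d=N\rho$, and let $\sigma=1$. Then $r_N=(d^3/N)^{1/2}$, and consistent estimation is possible exactly when $d=o(N^{1/3})$.

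## 5 Discussion

Our results support joint modeling of outcomes and proxies, since the outcomes can replace two of the three usual network replicates. Theorem 4 also has a Bayesian consequence. Under any prior on $\mathcal P_N$, a posterior draw has the same joint law with the data as the true parameter. Both are therefore close to the estimator, so the posterior of $(\eta_2,\theta)$ contracts at the same rate, on average over the prior.

Several questions remain. The sufficient condition of WN is stated for general parametric models, whereas we require proxy errors that are independent across dyads. Censored and non-causal proxies are not covered. General network–outcome confounding is covered only by Corollary 1. We have no exact global criterion valid for every $\psi$, and Example 1 rules out the natural candidate. Finally, when $\sigma^2=o(t^2N\rho)$, we prove consistency but do not determine the optimal rate.

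## Appendix A. Global Identifiability

### A.1 Proof of Lemma 1

Let
$$
K_e=\begin{pmatrix}1-\gamma_{e,0}&1-\gamma_{e,1}\\ \gamma_{e,0}&\gamma_{e,1}\end{pmatrix},\qquad K=\bigotimes_eK_e .
$$
Under latent assignment, $\Pr(A=x,Z=z,Y\in\cdot)=(KM_z)(x)$. Under proxy assignment the same holds after dividing by $\Pr(Z=z\mid A=x)$. So the two laws agree exactly when $K'M'_z=KM_z$, and direct calculation gives $T_e=(K'_e)^{-1}K_e$.

By positivity, $\Pr(A_e=1)$ lies in both $(\gamma_{e,0},\gamma_{e,1})$ and $(\gamma'_{e,0},\gamma'_{e,1})$. Hence the diagonal of $T_e$ is positive. Both off-diagonal entries vanish exactly when $\gamma_e'=\gamma_e$. ∎

### A.2 An Identity for One Unit

Let $\Theta,\Theta'\in\mathcal M_{\rm ind}$ give the same law. Fix $i$ and $z$, and suppress $z$. Write $a=(c,b)$, where $c$ lists the dyads in $S_i$, and put $T_{S_i}=\bigotimes_{e\in S_i}T_e$.

Suppose $P_i'(\cdot\mid c',b')$ does not depend on $b'$. This holds for $c'=\emptyset$, and it holds for every $c'$ if $\Theta'\in\mathcal M_{\rm nb}$. For any measurable $D$ and bounded $h$, conditional independence gives
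$$
\int\{1_D(y_i)-P'_i(D\mid c')\}\,h(y_{-i})\,dM'(c',b')=0\qquad\text{for all }b'.
$$
Substitute $M'=TM$ and invert $\bigotimes_{e\notin S_i}T_e$ in the variable $b'$. For every $b$ we obtain
$$
\sum_cT_{S_i}(c',c)\,\psi(c,b)\,\{P_i(D\mid c,b)-P'_i(D\mid c')\}\,\mathbb E[h(Y_{-i})\mid c,b]=0. \tag{A.1}
$$

### A.3 Proof of Theorem 1(a) and Corollary 1

*Step 1: $T_e(0,1)=0$ for all $e$.* Fix $i$ and the corresponding $z$. For a star $c$ centered at $i$, put
$$
W(c)=T_{S_i}(\emptyset,c)\,\psi(c)\,\{P_i(D\mid c)-P_i'(D\mid\emptyset)\}.
$$
With $c'=b=\emptyset$, identity (A.1) reads $\sum_cW(c)\,\mathbb E[h\mid c]=0$.

Suppose $W\not\equiv0$, and take $c$ maximal under inclusion with $W(c)\ne0$. For each neighbor $k$ of $i$ in $c$, choose a bounded $h_k(y_k)$ with mean zero under $\emptyset$ and nonzero mean under $c$. Let $h$ be their product, with $h=1$ if $c=\emptyset$.

A star that does not contain $c$ leaves one of these $k$ isolated, so $h$ has mean zero under it. A star that strictly contains $c$ has $W=0$. Only the term for $c$ remains, and it is nonzero. This contradiction shows that $W\equiv0$, for every $D$.

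Since $T_{S_i}(\emptyset,\emptyset)>0$, the equation $W(\emptyset)=0$ gives $P'_i(\cdot\mid\emptyset)=P_i(\cdot\mid\emptyset)$. For $e\in S_i$, unit $i$ has degree one in $\{e\}$, so $P_i(\cdot\mid\{e\})\ne P_i(\cdot\mid\emptyset)$. The equation $W(\{e\})=0$ now forces $T_e(0,1)=0$.

*Step 2: $T_e(1,0)=0$ for all $e$.* Let $e=\{i,j\}$, with $z$ as above. By Step 1, only $\emptyset$ and $\{e\}$ contribute to $M'(\{e\})$. Thus
$$
P'(\cdot\mid\{e\})=(1-\beta)P(\cdot\mid\emptyset)+\beta P(\cdot\mid\{e\}),
$$
where $\beta>0$ and $1-\beta$ is a positive multiple of $T_e(1,0)$.

Choose $h_i,h_j$ with mean zero under $P(\cdot\mid\emptyset)$ and mean one under $P(\cdot\mid\{e\})$. Under $P'(\cdot\mid\{e\})$, each of $h_i$, $h_j$ and $h_ih_j$ has mean $\beta$. Independence gives $\beta=\beta^2$, so $\beta=1$. Hence $T=I$ and $\Theta'=\Theta$.

For Corollary 1, apply this argument to $(A^*,A,Z)$, with $Z$ as the outcome and no treatment. This identifies $K$. Applying $K^{-1}$ to the law of $(A,Z,Y)$ gives the law of $(A^*,Z,Y)$. ∎

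### A.4 Proof of Theorem 1(b)

Let $\Theta,\Theta'\in\mathcal M_{\rm add}$ give the same law, and let $\varphi,\varphi'$ be the characteristic functions of their errors. Fix $z$ and put $u_a(\omega)=\psi_z(a)\exp\{\mathrm i\langle\omega,f(a,z)\rangle\}$. Lemma 1 gives $\varphi'u'=\varphi\,Tu$. Near $\omega=0$, therefore,
$$
\frac{\varphi'}{\varphi}=\frac{(Tu)_\emptyset}{u'_\emptyset},\qquad
\frac{\varphi}{\varphi'}=\frac{(T^{-1}u')_\emptyset}{u_\emptyset}.
$$
Both right-hand sides are finite sums of exponentials, and their product is one. Exponentials with distinct frequencies are linearly independent on every open set.

Order the frequencies lexicographically. The largest frequency of a product is the sum of the largest frequencies of its factors, and likewise for the smallest. Each factor therefore has just one frequency. Since $\varphi'/\varphi$ has value one and gradient zero at the origin, it equals one near the origin. Hence $u'=Tu$ there.

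Given $e$, take $a,z$ as in the hypothesis. Comparing the coefficients of the frequency $f(a,z)$ shows that $T(a',a)\ne0$ implies $f'(a',z)=f(a,z)$. The same holds with $a^e$ in place of $a$.

Suppose row $l$ of $T_e$ has two nonzero entries. Let $a'$ agree with $a$ off $e$, with $a'_e=l$. Then $T(a',a)$ and $T(a',a^e)$ are both nonzero, so $f(a,z)=f(a^e,z)$. This contradicts the hypothesis, and Lemma 1 gives $T=I$. ∎

### A.5 Proof of Theorem 2

*Sufficiency.* Let $\Theta'\in\mathcal M_{\rm nb}$ give the same law. Let $e=\{i,j\}$, and suppose row $l$ of $T_e$ has two nonzero entries. Write $c=(k,u)$ with $k=c_e$, and $T_{S_i}=T_e\otimes\tilde T$.

In (a), fix $z$ under which $e$ affects both endpoints. All other dyads at $j$ belong to $b$, so we can choose $b$ at which $P_j$ depends on $c_e$. For each $k\in\{0,1\}$ there is then a bounded $h(y_j)$ with $\mathbb E[h\mid c,b]=1\{c_e=k\}$. By independence, $\psi(k,u,b)$ is a positive function of $(k,b)$ times a positive function $\tilde\psi(u)$. Taking $c'=(l,u')$ in (A.1) gives
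$$
\sum_u\tilde T(u',u)\,\tilde\psi(u)\,\{P_i(D\mid k,u)-P_i'(D\mid l,u')\}=0,\qquad k=0,1.
$$
Subtract the two equations and invert $\tilde T$. This gives $P_i(D\mid1,u)=P_i(D\mid0,u)$ for all $u$ and $D$, a contradiction.

In (b), the matrix $(\psi_z(c,b))_{c,b}$ has $2^{N-1}$ rows and $2^{\binom{N-1}2}\ge2^{N-1}$ columns. Outside the zero set of a nonzero homogeneous polynomial, it has full row rank for all $i$ and $z$. Then (A.1) with $h=1$ gives
$$
T_{S_i}(c',c)\{P_i(D\mid c)-P'_i(D\mid c')\}=0\qquad\text{for all }c,c'.
$$
Take $c'=(l,u)$, and $c=(0,u)$ and $c=(1,u)$ in turn. We find that $e$ does not affect $i$ under any $z$. By symmetry it does not affect $j$, a contradiction.

*Necessity.* Apply (2). For $e\notin a$ the outcome law is unchanged. For $e\in a$ it becomes a mixture of $P(\cdot\mid a,z)$ and $P(\cdot\mid a^e,z)$.

If the condition in (b) fails, these two laws coincide. If the condition in (a) fails, then for each $z$ they differ in at most one factor, and the mixing weights do not depend on the other dyads. In both cases the new model lies in $\mathcal M_{\rm nb}$, and in (a) its edges remain independent. Letting $\delta\downarrow0$ gives a curve of equivalent parameters approaching $\Theta$ along which $\gamma_e$ varies. ∎

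## Appendix B. Local Identifiability

### B.1 Proof of Theorem 3

We have $\mathscr I_{\rm obs}\mathbf v=0$ exactly when $\mathbb E[\mathbf v^\top S\mid\mathcal D]=0$, that is, when $K\dot M_z+\dot KM_z=0$ for all $z$. Direct calculation gives
$$
K_e^{-1}\dot K_e=\begin{pmatrix}-\lambda_e(1)&\lambda_e(0)\\ \lambda_e(1)&-\lambda_e(0)\end{pmatrix}.
$$
After multiplication by $K^{-1}$, the condition becomes
$$
\dot M_z(a)+\sum_e\{w_e(a,z)P(\cdot\mid a^e,z)-w_e(a^e,z)P(\cdot\mid a,z)\}=0. \tag{B.1}
$$

Fix $a,z$ and abbreviate $P_i=P_i(\cdot\mid a,z)$. Expand $P(\cdot\mid a^e,z)=\bigotimes_i(P_i+\Delta_eP_i)$, and expand $\dot M_z(a)$ by the product rule. A signed measure for $Y_i$ splits uniquely into a multiple of $P_i$ and a measure of total mass zero. Both $\dot P_i$ and $\Delta_eP_i$ have mass zero.

So (B.1) splits into one equation for each set $I$ of coordinates carrying a mass-zero factor. The cases $|I|=0$, $|I|=1$ and $|I|\ge2$ are (3), (4) and (5).

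Now use (5) with $I=e=\{i,j\}$. In case (i), only $e$ can affect both $i$ and $j$, so the sum has one term. Since $S_i\cap S_j=\{e\}$, two-sidedness provides $a,z$ at which $\Delta_eP_i$ and $\Delta_eP_j$ are both nonzero. Evaluating at $a$ and $a^e$ gives $\lambda_e(0)=\lambda_e(1)=0$.

In case (ii), first take $a=\emptyset$. Adding any dyad other than $e$ leaves $i$ or $j$ isolated, so $\lambda_e(0)=0$. This holds for every $e$. At $a=\{e\}$, all weights other than $w_e$ therefore vanish, and $\lambda_e(1)=0$.

In both cases $\dot\gamma=0$. Then (3) and (4) give $\dot\psi=0$ and $\dot P_i=0$, so $\mathbf v^\top S=0$. The reverse inclusion of kernels is immediate. ∎

### B.2 Proof of Corollary 2

If $\eta_2\ne0$, condition (R) holds at $z=\mathbf 1$. Theorem 1(b) identifies $\gamma,\psi,f$ and the error law, and hence all parameters. With Gaussian errors $\mathscr I_{\rm comp}$ is nonsingular, so Theorem 3(i) applies.

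If $\eta_2=0$, the law depends on $(\theta,\gamma_0,\gamma_1)$ only through $q$, so it is not identified. The corresponding block of $\mathscr I_{\rm obs}$ is
$$
\frac{|\mathcal E|}{q(1-q)}\nabla q\,\nabla q^\top,\qquad \nabla q=(\gamma_1-\gamma_0,\;1-\theta,\;\theta)^\top .
$$
Its $\gamma\gamma$ block has smallest eigenvalue zero, while its $\theta\gamma$ block is nonzero. Since $\mathscr I_{\rm comp}$ is block diagonal, the dominance condition requires that eigenvalue to exceed the norm of the $\theta\gamma$ block. By dominated convergence $\mathscr I_{\rm obs}$ is continuous in $\eta_2$, so the condition also fails for small $|\eta_2|$. ∎

## Appendix C. Proof of Theorem 4

Put $v=\sigma^2+t^2N\rho\ge t^2$ and $\chi=\sigma^2/(t^2N\rho)$, so that $r_N=\chi\sqrt\rho$.

### C.1 Upper Bounds

All bounds are uniform over $\mathcal P_N$. Condition on $Z$ with $N/8\le n\le7N/8$, an event whose probability tends to one. Let $m=n(n-1)$. For treated $i\ne j$, put
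$$
\alpha_{ij}=A_{ij}-q,\qquad \xi_{ij}=\eta_2(A^*_{ij}-\theta),\qquad R_i^j=R_i-\xi_{ij}.
$$
Then $R_i=\varepsilon_i+\sum_k\xi_{ik}$, where $k$ runs over the other treated units. We have $\mathbb E\alpha_{ij}^2\le2\rho$, $|\xi_{ij}|\le t$, $\mathbb ER_i^2\le v$ and $|c_2|\asymp t\rho$. Define
$$
V=\sum\alpha_{ij}R_i=\sum\alpha_{ij}\xi_{ij}+\sum\alpha_{ij}R_i^j,
$$
$$
U=\sum\alpha_{ij}R_iR_j=\sum\alpha_{ij}\xi_{ij}^2+2\sum(\alpha_{ij}\xi_{ij}-c_2)R_i^j+\sum\alpha_{ij}R_i^jR_j^i+2c_2\sum R_i^j .
$$

The blocks $(A_e,A^*_e)$ and $\varepsilon_i$ are independent. Expand the second sum in $V$ and the two middle sums in $U$. Each resulting monomial is a product of centered factors from distinct blocks. Two such monomials are orthogonal unless they use the same blocks, and each set of blocks is used a bounded number of times. The remaining sums are sums of independent terms after collecting by block.

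It follows that ${\rm Var}(V)\lesssim N^2\rho v$. The four sums in $U$ have variances of order at most
$$
N^2\rho t^4,\qquad N^2\rho t^2v,\qquad N^2\rho v^2,\qquad t^2\rho^2N^3v,
$$
each of which is at most $N^2\rho v^2$. Hence
$$
V=mc_2+O_P(N\sqrt{\rho v}),\qquad U=mc_3+O_P(N\sqrt\rho\,v). \tag{C.1}
$$

The treated averages satisfy $\bar\alpha=O_P(\sqrt\rho/N)$ and $\bar R=O_P(\sqrt{v/N})$. Moreover,
$$
\hat V=V-m\bar\alpha\bar R,\qquad
\hat U=U-2\bar RV+m\bar\alpha\bar R^2+\bar\alpha\sum_i(R_i-\bar R)^2 .
$$
Using $t\sqrt{N\rho}\le\sqrt v$, we see that (C.1) also holds for $\hat V$ and $\hat U$.

The untreated outcomes are independent, with mean $n\nu$ and variance at most $v$. So $\hat\nu/\nu-1=O_P\{\sqrt v/(t\rho N^{3/2})\}$. Since $N\rho\ge1$ and $v\ge t^2$, equation (6) now shows that $\hat\eta_2$ and $\hat\theta$ have relative error
$$
O_P\Big(\frac{v}{t^2N\sqrt\rho}\Big)=O_P\Big(r_N+\frac{r_N}{\chi}\Big),
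$$
provided this rate tends to zero. This proves the upper bound in (b). It also proves consistency in (a) along those $N$ with $\chi\ge\sqrt{r_N}$.

Along the remaining $N$ we have $\chi\to0$, and $\hat\nu/\nu\to1$ in probability. Each untreated outcome is $\eta_2$ times a ${\rm Bin}(n,\theta)$ variable, plus an error. These binomials have bounded kurtosis, because $n\theta(1-\theta)\ge1/64$. By the triangle inequality, the sample standard deviation $\hat s$ of the untreated outcomes satisfies
$$
\hat s=|\eta_2|\sqrt{n\theta(1-\theta)}\,\{1+O_P(N^{-1/2}+\sqrt\chi)\}.
$$
Thus $\tilde\eta_2=\hat\nu+\hat s^2/(n\hat\nu)$ and $\tilde\theta=\hat\nu/\tilde\eta_2$ are consistent.

### C.2 Lower Bounds

Assume $\chi\ge\kappa$, where without loss of generality $\kappa\le1$. We prove a lower bound of order $\min(1,r_N)$. This gives (b). It also gives the converse in (a), because $r_N\ge\kappa$ along a subsequence implies $\chi\ge\kappa$ there.

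*A path of models.* Let $\eta=\eta_2$ range over $[t/2,t/2+\delta]$, where $\delta\le\kappa t/2$. Set
$$
p=\tfrac12,\quad \eta_1=0,\quad \nu=\tfrac{t\rho}2,\quad \theta=\frac\nu\eta,\quad \gamma_1=\tfrac34,\quad \gamma_0=\frac{\rho-3\theta/4}{1-\theta}.
$$
Take i.i.d. Gaussian errors of variance $s^2=\sigma^2-\zeta(\eta-t/2)$, where $\zeta=(N-1)\nu/2$. Then $s^2\in[\sigma^2/2,\sigma^2]$, and these models lie in $\mathcal P_N$.

Since $q=\rho$, the law of $(A,Z)$ does not depend on $\eta$. Neither does $\mu_e:=\eta\Pr(A_e^*=1\mid A_e)$, which equals $3\nu/(4\rho)$ if $A_e=1$ and $\nu/\{4(1-\rho)\}$ otherwise. We have $0\le\mu_e\le t$, $\mathbb E\mu_e=\nu$ and $\mathbb E\mu_e^2\le t^2\rho$.

*The derivative along the path.* For $e=\{i,j\}$, let $x_e\in\mathbb R^N$ have $i$th entry $Z_j$, $j$th entry $Z_i$, and zeros elsewhere. Then $Y=\eta\sum_eA^*_ex_e+\varepsilon$. Fix a test function $0\le h\le1$ of the data, condition on $(A,Z)$, and define
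$$
G_e(w)=\mathbb E\,h\big(Y+(w-\eta A_e^*)x_e\big),\qquad
H_e(w)=\exp\Big\{\frac{w\langle x_e,\varepsilon\rangle}{s^2}-\frac{w^2|x_e|^2}{2s^2}\Big\}.
$$
A Gaussian shift gives $G_e(w)=\mathbb E[h(Y)H_e(w-\eta A_e^*)]$, which is smooth in $w$. Averaging over $A_e^*$ gives
$$
\mathbb Eh=G_e(0)+\frac{\mu_e}{\eta}\{G_e(\eta)-G_e(0)\}=G_e(0)+\mu_e\int_0^1G_e'(u\eta)\,du .
$$
The function $G_e$ does not involve the contribution of dyad $e$. Differentiating through each dyad in turn, and through $s^2$, yields $\frac d{d\eta}\mathbb Eh=\mathbb E[hL]$, where
$$
L=\sum_e\mu_e\int_0^1u\,H_e''\big((u-A_e^*)\eta\big)\,du-\frac{\zeta}{2s^4}\sum_i(\varepsilon_i^2-s^2).
$$

*Bounding $L$.* Expand $H_e(w)=\sum_kw^kH_{e,k}/k!$. Integrating over $\varepsilon$ gives $\mathbb E_\varepsilon[H_e(w)H_g(w')]=\exp(ww'\langle x_e,x_g\rangle/s^2)$. Therefore
$$
\mathbb E_\varepsilon[H_{e,k}H_{g,l}]=1\{k=l\}\,k!\,\big(\langle x_e,x_g\rangle/s^2\big)^k .
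$$
Grouping by $k$ gives an orthogonal decomposition $L=\sum_{k\ge2}L_k$, with
$$
L_2=\frac{\varepsilon^\top B\varepsilon-s^2\,{\rm tr}B}{2s^4},\qquad B=\sum_e\mu_ex_ex_e^\top-\zeta I .
$$
From now on, expectations also average over $(A,Z)$. By the choice of $\zeta$, each $B_{ii}=\sum_{j\ne i}\mu_{ij}Z_j-\zeta$ is centered, with variance at most $Nt^2\rho$. For $i\ne j$, $\mathbb EB_{ij}^2\le t^2\rho$. Hence
$$
\mathbb EL_2^2=\frac{\mathbb E\|B\|_F^2}{2s^4}\lesssim\frac{N^2t^2\rho}{\sigma^4}.
$$

For $k\ge3$, the coefficient of $H_{e,k}$ in $L$ is at most $\mu_et^{k-2}/(k-2)!$ in absolute value. Also $0\le\langle x_e,x_g\rangle\le2$, and this inner product vanishes for disjoint dyads. Thus
$$
\mathbb EL_k^2\le\frac{2^kk!\,t^{2k-4}}{\{(k-2)!\}^2s^{2k}}\sum_{e\cap g\ne\emptyset}\mathbb E[\mu_e\mu_g].
$$
The last sum is $\lesssim N^2t^2\rho+N^3t^2\rho^2\lesssim N^3t^2\rho^2$. Since $t^2/s^2\le2/\kappa$, the series over $k\ge3$ converges, and its sum is at most $C_\kappa N^3t^4\rho^2/\sigma^6$. Using $\chi\ge\kappa$ once more,
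$$
\mathbb EL^2\le C'_\kappa\frac{N^2t^2\rho}{\sigma^4}=\frac{C'_\kappa}{(tr_N)^2}.
$$

*Conclusion.* Integrating along the path, the laws of $\mathcal D$ at its two endpoints are within total variation distance $\sqrt{C'_\kappa}\,\delta/(tr_N)$. Take $\delta$ to be a small multiple of $t\min(1,r_N)$, depending only on $\kappa$, so that this distance is at most $1/2$.

Between the endpoints, both $\eta_2$ and $\theta$ change by the factor $1+2\delta/t$. No estimate has relative error below $\delta/(2t)$ at both. By Le Cam's two-point argument, every estimator has relative error at least $\delta/(2t)$ with probability at least $1/4$ at one of them. ∎
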